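# A short proof of the achirality criterion for satellite links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Lin, Wang and Wu proved that a satellite link with an essential atoroidal pattern is achiral of a given type exactly when its companion and its pattern are achiral of matching types. We prove this theorem, with the same hypotheses, by computing the framing of one curve in two ways. The proof uses no JSJ decomposition, no geometrization and no theory of Seifert fibrations. As an application we recover the fact that the only achiral twisted Whitehead doubles are the unknot and the figure eight knot.

## §1. Introduction

Whether a link can be deformed into its mirror image is one of the oldest questions of knot theory. Let $J=K_1\cup\dots\cup K_n$ be an ordered, oriented link in $S^3$, and let $\epsilon=(\epsilon_1,\dots,\epsilon_n)$ be a list of signs. Following [JLWW], an *$\epsilon$-achiral map* of $J$ is an orientation-reversing homeomorphism $f$ of $S^3$ with $f(K_i)=\epsilon_iK_i$ for every $i$. The link is *$\epsilon$-achiral* if it has such a map, or equivalently if its mirror image is isotopic to $\epsilon_1K_1\cup\dots\cup\epsilon_nK_n$. It is *absolutely chiral* if this happens for no $\epsilon$.

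For a satellite, one expects an achiral map to come from achiral maps of the companion and the pattern. Hartley proved this for knots whose companion is prime, provided that neither the companion nor its mirror image is a companion of the pattern knot ([Ha, Theorem 4.1]; see also [KW, §2]). Jiang, Lin, Wang and Wu proved it for links with an essential atoroidal pattern [JLWW, Theorem 3.1], and their chirality theorem for doubled knots rests on this result.

Their proof uses the uniqueness of the Jaco–Shalen–Johannson decomposition and Thurston's geometrization theorem. When the companion torus lies inside a Seifert piece, it goes through the ways in which that piece can sit in $S^3$. These are excluded by the signatures of torus knots and by a surgery argument for cables. Budney's classification of links by companionship graphs [Bu] is a general framework for such questions, and it too is built on the JSJ decomposition.

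The purpose of this paper is to replace all of this by one observation. Suppose that an achiral map $f$ moves the companion torus $T$ so that $T$ and $f(T)$ meet essentially, along a curve $c$. In Section 2 we show that the pattern allows only one slope $p\lambda+q\mu$ for such a curve. The framing of $c$ is then $pq$ when measured on $T$, and $-pq$ when measured on $f(T)$. But transverse surfaces give the same framing to their intersection, so $pq=0$. This leaves a single pattern, for which the theorem is immediate. The argument is carried out in Section 3 (Theorem 3.1), and it is followed by the application to doubles and cables (Corollary 3.2). The results of [JLWW] on the $\eta$-function form a separate topic and are not treated here.

The ingredients are classical. The comparison of two companion tori by cutting one along the other goes back to Schubert [Sb], who studied cables and doubles in this way. The use of the centre of the group to detect chirality goes back to the work of Dehn and Schreier on torus knots [Sr]. The pattern exteriors that arise in Lemma 2.1 are the familiar cable and composing spaces (see [Bu, §3]). What is offered here is the framing argument, which we have not found in the literature on this theorem, and the short proof that it permits.

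**Notations and conventions.** We work in the PL category. The exterior of a link $J$ in $S^3$ is $E(J)$. We write $V=D^2\times S^1$ for a standard solid torus in $S^3$, $T$ for its boundary, and $\mu,\lambda$ for the preferred meridian and longitude on $T$. For a link $L$ in $V$, put $P=V-\operatorname{Int}N(L)$.

The link $L$ is *essential* if no ball in $V$ meets $L$ in a nonempty sublink, and $(V,L)$ is not homeomorphic to a product $(D^2,\text{points})\times S^1$. It is *atoroidal* if every incompressible torus in $P$ is parallel to a component of $\partial P$. The pair $(V,L)$ is *$(\epsilon_0,\epsilon'')$-achiral* if some orientation-reversing homeomorphism of $V$ takes $\lambda$ to $\epsilon_0\lambda$ and $L$ to $\epsilon''L$. Such a map takes $\mu$ to $-\epsilon_0\mu$ up to isotopy. We put $\hat L=C\cup L$, where $C$ is the core of $S^3-\operatorname{Int}V$, oriented parallel to $\mu$.

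Let $J=K\cup J'$ be a link with first component $K$. The satellite $L(J)$ is obtained by identifying $V$ with $N(K)$, respecting orientations and preferred meridians and longitudes, and then replacing $K$ by $L$. The component $K$ is *$J$-nontrivial* if it bounds no disk whose interior misses $J$.

Besides Alexander's theorem that spheres in $S^3$ bound balls, the loop theorem and innermost disk arguments, the proof of Theorem 3.1 uses two standard facts.

(A) An incompressible annulus in $T\times[0,1]$ with boundary in $T\times 0$ is parallel into $T\times0$ [Wa, §3].

(B) If $H$ is a proper subgroup of both $G_1$ and $G_2$, then the centre of $G_1*_HG_2$ is contained in $H$ [MKS, §4.2].

If $c$ is a simple closed curve on a torus $S\subset S^3$, its *framing* $\operatorname{fr}(c,S)$ is the linking number of $c$ with a parallel copy of $c$ in $S$.

**Lemma 1.1.** *(1) If $c$ is a circle of transverse intersection of tori $S$ and $S'$, then $\operatorname{fr}(c,S)=\operatorname{fr}(c,S')$.*

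*(2) If $f$ reverses the orientation of $S^3$, then $\operatorname{fr}(f(c),f(S))=-\operatorname{fr}(c,S)$.*

*(3) A curve of slope $p\lambda+q\mu$ on $\partial N(K)$ has framing $pq$.*

*Proof.* (1) The normal vector fields of $c$ tangent to $S$ and to $S'$ are nowhere parallel, so they are homotopic. (2) The map $f$ changes the sign of linking numbers. (3) Push the parallel copy into $N(K)$. There it is homologous to $pK$, and $\operatorname{lk}(c,K)=q$. ∎

## §2. Annuli in the exteriors of links in solid tori

Let $L$ be an essential link in $V$. A sphere in $P$ bounds a ball in $V$, and this ball must miss $L$, so $P$ is irreducible. Also $T$ is incompressible in $P$, since a meridian disk missing $L$ would put $L$ in a ball.

We call a properly embedded annulus $A\subset P$ *essential* if $\partial A$ consists of two noncontractible curves on $T$ and $A$ is not parallel in $P$ to an annulus in $T$. Such an annulus is incompressible, because $T$ is.

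The *key-chain pattern* is the union of a core of $V$ and a meridian pushed into $V$:
$$(\{0\}\times S^1)\ \cup\ (\{|z|=\tfrac12\}\times\{1\})\ \subset\ D^2\times S^1,$$
with any order and orientations.

**Lemma 2.1.** *Let $L$ be an essential atoroidal link in $V$, and let $A\subset P$ be an essential annulus with boundary slope $c=p\lambda+q\mu$.*

*(1) The centre of $\pi_1P$ is generated by $c$. In particular, all essential annuli in $P$ have the same boundary slope.*

*(2) If $pq=0$, then $L$ is the key-chain pattern.*

*Proof.* The curves $\partial A$ divide $T$ into annuli $B_1,B_2$, and $A$ divides $V$ into regions $V_1,V_2$ with $\partial V_i=A\cup B_i$. Put $P_i=P\cap V_i$. Since $A$ is incompressible,
$$\pi_1P=\pi_1P_1*_{\langle c\rangle}\pi_1P_2,$$
and both factors inject. We first show that *each $V_i$ is a solid torus which either misses $L$ or meets it in a core.* Let $S$ be the torus $\partial V_i$ pushed slightly into $P_i$.

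Suppose that $S$ compresses in $P$. Since $\pi_1P_i$ injects, the loop theorem gives a compressing disk for $\partial V_i$ in $P_i$. Cutting $V_i$ along it leaves a ball, which misses $L$ because $L$ is essential. So $V_i$ is a solid torus missing $L$.

Otherwise $S$ is parallel to a component of $\partial P$. This component is not $T$, for then $A$ would lie in the product region and would be parallel into $T$ by (A). The product region is therefore on the side of $S$ away from $T$, and $V_i$ is a tubular neighborhood of one component of $L$, disjoint from the others. This proves the assertion.

Let $a_i\ge0$ be the winding number of $c$ in $V_i$. If $a_i=1$, then $V_i$ is a region of parallelism between $A$ and $B_i$. If $a_i=0$, then $c$ is contractible in $V_i$. Since $A$ is essential, it follows that
$$a_i\ge2\quad\text{whenever } V_i\cap L=\emptyset. \tag{2.1}$$

(1) Each $\pi_1P_i$ is $\mathbb Z$ or $\mathbb Z^2$, so $c$ is central in $\pi_1P$. By (2.1), $\langle c\rangle$ is a proper subgroup of each $\pi_1P_i$. By (B) it is the whole centre. As $\pi_1T$ injects into $\pi_1P$, the slope $c$ is determined by $P$.

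(2) Apply van Kampen's theorem to $V=V_1\cup_AV_2$ and kill $c$. This gives
$$\mathbb Z/p\ \cong\ \mathbb Z/a_1*\mathbb Z/a_2 .$$
The left side is abelian, so after renumbering we have $a_2=1$ and $a_1=|p|$. If $pq=0$, then $|p|\le1$, and by (2.1) $L$ is the union of cores of $V_1$ and $V_2$.

If $|p|=1$, then $A$ is longitudinal in both $V_i$, and $(V,L)\cong(D^2,\text{two points})\times S^1$. This is excluded, so $p=0$. Now $V_2$ is a collar on the meridional annulus $B_2$, and its core is a meridian pushed into $V$. The solid torus $V_1$ is $V$ with this collar removed, and its core is a core of $V$. Thus $L$ is the key-chain pattern. ∎

The rest of this section is needed only for Corollary 3.2. Let $W\subset V$ be the Whitehead pattern, so that $\hat W$ is the Whitehead link, and let $W^r$ be its image under $r$ meridional twists of $V$. Let $C_{p,q}$ be a curve of slope $p\lambda+q\mu$, with $p\ge2$, pushed into $V$.

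These are the standard examples of essential atoroidal patterns. The Whitehead link complement has an explicit hyperbolic structure made from one ideal octahedron [Th, Chapter 3]. The exterior of $C_{p,q}$ is Seifert fibred over an annulus with one cone point, so its incompressible tori are vertical and boundary parallel.

**Corollary 2.2.** *If $L=W^r$ or $L=C_{p,q}$, then $(V,L)$ is not achiral of any type.*

*Proof.* The cable $C_{p,q}$ is the core of a collar on an annulus in $T$ of slope $p\lambda+q\mu$. The frontier $A$ of this collar is essential, since one side contains $L$ and $A$ winds $p\ge2$ times around the other. An achiral map would take $A$ to an essential annulus of slope $p\lambda-q\mu$. As $pq\neq0$, this contradicts Lemma 2.1(1).

For $W^r$ we use linking numbers in the cyclic cover, as in [KY] and [JLWW, §4]. Let $t$ generate the deck group of $D^2\times\mathbb R\to V$, and let $\tilde W$ be a lift of $W^r$. Consecutive lifts are hooked by one clasp, so $\ell=\operatorname{lk}(\tilde W,t\tilde W)=\pm1$. An achiral map has a lift $g$ with $g(\tilde W)=\delta\tilde W$ for some sign $\delta$, and $gt=t^{\pm1}g$. Hence
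$$-\ell=\operatorname{lk}(g\tilde W,\,gt\tilde W)=\operatorname{lk}(\tilde W,\,t^{\pm1}\tilde W)=\ell,$$
a contradiction. ∎

## §3. Achiral maps of satellite links

We can now prove the theorem of Jiang, Lin, Wang and Wu.

**Theorem 3.1.** *Let $L$ be an essential atoroidal link in $V$, and let $J=K\cup J'$ be a link in $S^3$ in which $K$ is $J$-nontrivial. Let $\epsilon''$ and $\epsilon'$ be lists of signs for the components of $L$ and $J'$. Then these three conditions are equivalent:*

*(1) $L(J)$ is $(\epsilon'',\epsilon')$-achiral;*

*(2) for some $\epsilon_0=\pm1$, the link $J$ is $(\epsilon_0,\epsilon')$-achiral and the pair $(V,L)$ is $(\epsilon_0,\epsilon'')$-achiral;*

*(3) for some $\epsilon_0=\pm1$, the link $J$ is $(\epsilon_0,\epsilon')$-achiral and the link $\hat L$ is $(-\epsilon_0,\epsilon'')$-achiral.*

*Proof.* An $(\epsilon_0,\epsilon'')$-achiral map of $(V,L)$ preserves the meridian $\lambda$ of the complementary solid torus up to sign. It therefore extends over that solid torus, taking $C$ to $-\epsilon_0C$. Conversely, an achiral map of $\hat L$ may be assumed to preserve $N(C)$, and can then be restricted to $V$. So (2) and (3) are equivalent.

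From now on identify $V$ with $N(K)$. If (2) holds, we may assume that the achiral map of $J$ preserves $V$. It acts on $H_1(T)$ in the same way as the achiral map of $(V,L)$, so the two maps can be isotoped to agree on $T$. Gluing them gives (1).

Now assume (1). We begin with two reductions.

*We may assume that $L$ is not the key-chain pattern.* Suppose that it is, with core $L_1$ and meridian $L_2$, and let the achiral map take $L_i$ to $\delta_iL_i$. Since $\operatorname{lk}(L_1,L_2)=\pm1$, we have $\delta_2=-\delta_1$. Since $L_1=\pm K$, the same map shows that $J$ is $(\delta_1,\epsilon')$-achiral. The reflection $(z,w)\mapsto(\bar z,w)$ of $V$ preserves $\lambda$ and $L_1$ and reverses $L_2$, while $(z,w)\mapsto(z,\bar w)$ does the opposite. So (2) holds with $\epsilon_0=\delta_1$.

*We may assume that $J$ is not split.* Write $J$ as the split union of a nonsplit link $J_1$ containing $K$ and a link $J_2$. Then $K$ is $J_1$-nontrivial, and an achiral map of $L(J)$ is also one of its sublinks $L(J_1)$ and $J_2$. A split union is determined up to isotopy by its two parts, so if $J_1$ and $J_2$ are achiral of given types, then $J$ is achiral of the combined type. It is therefore enough to treat $J_1$.

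Now $E(J)$ is irreducible. The torus $T$ is incompressible in $E(J)$, because a compressing disk would have boundary $\lambda$ and would extend to a disk bounded by $K$ and missing $J'$. Hence
$$X=E(L(J))=P\cup_TE(J)$$
is irreducible, and $T$ is incompressible in $X$.

Among the $(\epsilon'',\epsilon')$-achiral maps $f$ of $L(J)$ with $f(X)=X$ and $f(T)$ transverse to $T$, choose one for which $T\cap f(T)$ has the fewest circles. Then $f^{-1}$ is another such minimal choice.

*Claim: $T\cap f(T)=\emptyset$.* No circle of intersection is contractible on either torus. Indeed, by incompressibility it would bound a disk on both, and by irreducibility an innermost disk isotopy would reduce the number of circles. So $f(T)\cap P$ consists of annuli with noncontractible boundary. None of them is parallel into $T$, since pushing the region of parallelism across $T$ would remove at least two circles and create none. Thus every circle of $T\cap f(T)$ is a boundary component of an essential annulus in $P$. The same holds for $T\cap f^{-1}(T)$.

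Suppose that $c$ is a circle of $T\cap f(T)$. Then $f^{-1}(c)$ is a circle of $T\cap f^{-1}(T)$. By Lemma 2.1(1), $c$ and $f^{-1}(c)$ have the same slope $p\lambda+q\mu$ on $T$. Lemma 1.1 now gives
$$pq=\operatorname{fr}(c,T)=\operatorname{fr}(c,f(T))=-\operatorname{fr}(f^{-1}(c),T)=-pq .$$
So $pq=0$, and $L$ is the key-chain pattern by Lemma 2.1(2). This case has been excluded, and the claim follows.

The manifolds $P$ and $f(P)$ both contain $\partial N(L)$. If $f(T)$ is not in $P$, then it misses $P$, so the connected set $P$ lies in $f(P)$, and $f^{-1}(T)\subset P$. Replacing $f$ by $f^{-1}$ if necessary, we may thus assume that $f(T)\subset P$.

Being incompressible, $f(T)$ is parallel to a component of $\partial P$. If this component were the boundary of a neighborhood of a component of $L$, then the side $f(V)$ of $f(T)$ would meet $L(J)$ in just a core. Then $L$ would be a core of $V$, which is not essential. So $f(T)$ is parallel to $T$, and after an isotopy in $X$ we have $f(T)=T$ and $f(V)=V$.

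Up to sign and isotopy, $\lambda$ is the only noncontractible simple closed curve on $T$ that is null-homologous in $S^3-\operatorname{Int}V$. Hence we may assume that $f(\lambda)=\epsilon_0\lambda$ for some sign $\epsilon_0$. The restriction $f|_V$ is then an $(\epsilon_0,\epsilon'')$-achiral map of $(V,L)$. Finally, $f(K)$ is a core of $V$ homologous to $\epsilon_0K$, so an isotopy inside $V$ turns $f$ into an $(\epsilon_0,\epsilon')$-achiral map of $J$. This proves (2). ∎

The theorem gives the following results of [JLWW, Corollary 3.2].

**Corollary 3.2.** *(1) Let $K$ be $J$-nontrivial. If some component of $L\subset V$ is a twisted Whitehead pattern or a cable, then $L(J)$ is absolutely chiral.*

*(2) Apart from the unknot and the figure eight knot, every twisted double $W^r(K)$ and every cable knot $C_{p,q}(K)$ is absolutely chiral.*

*Proof.* An achiral map of a link is an achiral map of each sublink. So in (1) we may assume that $L=W^r$ or $L=C_{p,q}$, and the result follows from Theorem 3.1 and Corollary 2.2. This also proves (2) when $K$ is knotted.

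Let $K$ be the unknot. Its cables are torus knots, and nontrivial torus knots are chiral [Sr]. Its doubles are the twist knots, whose diagrams consist of a clasp and a twisted band. After a reflection, assume that the clasp crossings are positive. Let $D_n$ be the twist knot in which the signs of the band crossings add up to $2n$. Then $D_0$ is the unknot and $D_{-1}$ is the figure eight knot.

We use the Jones polynomial $\mathcal V$, with its skein relation $t^{-1}\mathcal V_+-t\mathcal V_-=(t^{1/2}-t^{-1/2})\mathcal V_0$ [Jo]. Switching a band crossing relates $D_{n+1}$ to $D_n$. Smoothing it leaves the positive Hopf link, whose polynomial is $-t^{1/2}-t^{5/2}$. So $Q_n=(1+t)\mathcal V_{D_n}$ satisfies $Q_{n+1}=t^2Q_n+t-t^5$ and $Q_0=1+t$. It follows that
$$Q_n=t+t^3+t^{2n}-t^{2n+3}\qquad(n\in\mathbb Z).$$
If $D_n$ is achiral of either type, then $\mathcal V_{D_n}(t)=\mathcal V_{D_n}(t^{-1})$, so $t^3$ and $t^{-2}$ have the same coefficient in $Q_n$. For $n\ne0$ the first coefficient is $1$, and the second is $1$ only if $n=-1$. ∎

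**Remark.** The key-chain pattern is essential and atoroidal, and its exterior is the product of a pair of pants with a circle. It is thus a Seifert fibred pattern exterior with no singular fibre, a case that the argument in [JLWW] passes over. The first reduction above shows that Theorem 3.1 holds for it as stated. However, this pattern is achiral and unchanged by twisting. It should therefore be excluded from [JLWW, Theorem 2.5 and Corollary 3.2(1)], which assert that at most one twist of a pattern is achiral. Neither of those statements is used here.
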